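\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\def\Br{{\rm Br}} \def\Gal{{\rm Gal}} \def\Hom{{\rm Hom}}
\def\End{{\rm End}} \def\Sp{{\rm Sp}} \def\Fr{{\rm Fr}}
\def\inv{{\rm inv}} \def\H{{\rm H}} \def\R{{\rm R}}
\def\A{{\mathbb A}} \def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}}
\def\F{{\mathbb F}} \def\G{{\mathbb G}}
\def\ZZ{{\cal Z}} \def\Y{{\cal Y}}
\def\fu{{\mathfrak u}} \def\fr{{\mathfrak r}} \def\fa{{\mathfrak a}}
\def\Ga{\Gamma} \def\De{\Delta} \def\La{\Lambda} \def\Si{\Sigma}
\def\ov{\overline} \def\wt{\widetilde}
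\def\la{\langle} \def\ra{\rangle}

\title{Higher descents on Kummer varieties\\ and the Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be the Kummer variety attached to a 2-covering $Y$ of an
abelian variety over a number field. Skorobogatov and Zarhin proved that Brauer
classes of odd order never obstruct the Hasse principle on $X$. We determine the
obstruction given by the whole Brauer group: the Brauer--Manin set of $X$ is
non-empty if and only if, for every $n$, some quadratic twist of $Y$ is everywhere
locally soluble and divisible by $n$ in the Shafarevich--Tate group. When $n$ is
a power of 2, we show that the adelic points which survive $n$-descent on the
twists of $Y$ are dense in the Brauer--Manin set of an explicit subgroup of
$\Br(X)$. The results are unconditional and hold for all Kummer varieties.
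\end{abstract}

\section{Introduction}

A torsor of an abelian variety over a number field can be tested for rational
points by successive descents. Yu.I. Manin \cite{Ma} explained these tests in
terms of the Brauer group. The same tests apply to Kummer varieties, where they
involve infinitely many torsors at once. In this paper we prove that they are
equivalent to the Brauer--Manin obstruction on the Kummer variety itself.

Let $A$ be an abelian variety of dimension at least 2 over a number field $k$,
let $Y$ be a 2-covering of $A$, and let $X$ be the associated Kummer variety.
Each quadratic character $\chi$ of $k$ defines a 2-covering $Y^\chi$ of the
twist $A^\chi$, and $X$ has a $k$-point if and only if some $Y^\chi$ has one.
Thus for every $n\geq1$ the following condition is necessary for
$X(k)\neq\emptyset$:
$$({\rm D}_n)\qquad\qquad [Y^\chi]\in n\,\Sha(A^\chi)\ \text{ for some }\chi.$$

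A.N. Skorobogatov and Yu.G. Zarhin \cite[Thm. 3.3]{SZ} proved that
$X(\A_k)\neq\emptyset$ implies $X(\A_k)^{\Br(X)_{\rm odd}}\neq\emptyset$.
B. Creutz and B. Viray showed that any Brauer--Manin obstruction to the Hasse
principle on $X$ is already given by the 2-primary subgroup $\Br(X)\{2\}$, and
Skorobogatov combined the two statements in the appendix to \cite{CV}. These
results rest on the fact that $[Y^\chi]$ is divisible by every odd integer.
They do not say when the 2-primary classes give an obstruction.

Our aim is to treat all $n$. In Section \ref{kum} we define subgroups
$\Br_{(n)}(X)\subset\Br(X)$, coming from the Galois group of the covering
$\ov A\stackrel{n}\to\ov A\dashrightarrow X$, such that
$\Br(X)[n]\subset\Br_{(2n)}(X)$. Let $X(\A_k)^{(n)}$ be the closure of the set
of adelic points that lift to an $n$-covering of some $Y^\chi$. Our main result
is the following.

\smallskip

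\noindent{\bf Theorem \ref{main}}
{\em Let $X$ be any Kummer variety over a number field $k$.

{\rm (i)} For every $n\geq1$, condition $({\rm D}_n)$ holds if and only if
$X(\A_k)^{\Br_{(n)}(X)}\neq\emptyset$.

{\rm (ii)} If $n$ is a power of $2$, then $X(\A_k)^{(n)}=X(\A_k)^{\Br_{(n)}(X)}$.}

\smallskip

\noindent{\bf Corollary \ref{cor}}
{\em The following are equivalent:

{\rm (a)} $X(\A_k)^{\Br}\neq\emptyset$;

{\rm (b)} $X(\A_k)^{\Br(X)\{2\}}\neq\emptyset$;

{\rm (c)} $({\rm D}_n)$ holds for every $n\geq1$.

\noindent Moreover, $X(\A_k)^{(n)}=X(\A_k)^{\Br(X)\{2\}}$ for every sufficiently
large power $n$ of $2$.}

\smallskip

The equivalence of (a) and (b) is the theorem of Creutz and Viray. The new
assertion is that they imply (c). So if the finite group $\Br(X)/\Br_0(X)$ gives
no obstruction, then no descent of bounded depth can exclude all the twists
of $Y$.

For $n=1$ the theorem belongs to the fibration method, see
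\cite[\S14.2.5]{CTS}. This case is the first step in the method of
Swinnerton-Dyer, developed for Kummer varieties in \cite{SS,HS,Ha,Mo,BM}. Those
papers impose conditions on the Galois action on the torsion points and on the
reduction or the parity of Selmer ranks. Where they apply they give more than
(c), namely a single twist that works for all $n$, and hence a rational point if
$\Sha$ is finite. Descent sets of ramified coverings, and Brauer groups such as
$\Br_{(n)}(X)$, were studied by J.L. Demeio \cite{De1}, who proved the analogue
of the easy inclusion in (ii). The descent theorems of \cite{HW,De2} for
supersolvable and solvable groups require a rationally connected covering
variety, so they do not apply here.

We do not prove that the Brauer--Manin obstruction is the only obstruction to
the Hasse principle on $X$. Granting the finiteness of $\Sha$, that would mean
that $\chi$ in (c) can be chosen independently of $n$, whereas our $\chi$
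depends on $n$. We also do not know whether (ii) holds when $n$ has an odd prime
factor.

The proof has two parts. In Section \ref{kum} we use Harari's formal lemma and
Poitou--Tate duality to find an $n$-covering that is soluble outside a finite
set $\Si$ of auxiliary places. Sections \ref{two}--\ref{symp} provide the tool
for removing these places. We show that a further quadratic twist can apply
{\em any} symplectic transformation to the components of a cocycle at $\Si$,
while keeping its components at any given finite set of other places
(Theorem \ref{move}). The idea of comparing many twists inside one Galois module
comes from the work of A. Smith \cite{Sm}. We combine it with the pigeonhole
principle, and need no analytic estimates; the fibre product used in the
induction resembles that of \cite{GT}. The change of local conditions under
twisting is treated as in \cite{MR}. The use of triples of primes is modelled on
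the proof of Shafarevich's theorem in \cite[Ch. IX]{NSW}. The group theory of
Section \ref{symp} is a variant of the lifting lemmas of \cite{Se,LSTX}.

\section{Quadratic twists modulo 2}\label{two}

Let $k$ be a number field and let $\Ga=\Gal(\bar k/k)$. For $K\subset\bar k$ we
write $\Ga_K=\Gal(\bar k/K)$. For each place $v$ we choose a decomposition group
$\Ga_v$ with inertia subgroup $I_v$, and we write $c_v$ for the restriction of a
cochain or a class $c$ to $\Ga_v$. When a new place is found by Chebotarev's
theorem we choose $\Ga_v$ along with it, so that we can prescribe a Frobenius
element and not only its conjugacy class. Let $\mu$ be the group of all roots of
unity in $\bar k$. For a finite $\Ga$-module $M$ we put $M^*=\Hom(M,\mu)$. For a
character $\chi:\Ga\to\{\pm1\}$ we write $M^\chi$ for the group $M$ with the
action multiplied by $\chi$, and $K(\chi)$ for the extension of $K$ cut out
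by $\chi$.

We use Poitou--Tate duality in the following form, see \cite[\S8.6]{NSW} and
\cite{MS}. Let $z$ be a 2-cocycle with values in a finite module $Z$. For all
$v$ let $e_v$ be a local 1-cochain with $de_v=z_v$, unramified for almost all
$v$. Given a 1-cocycle $\beta$ with values in $Z^*$, use $\H^3(k,\mu)=0$ to
write $z\cup\beta=d\epsilon$, and set
$$[z,e](\beta)=\sum_v\inv_v(e_v\cup\beta_v-\epsilon_v).$$
This is a character of $\H^1(k,Z^*)$, additive in $(z,e)$.

\smallskip

(PT1) The cocycle $z$ is a coboundary if and only if $[z,e]$ vanishes on the
everywhere locally trivial classes.

(PT2) Let $L_v\subset\H^1(k_v,Z)$ be subgroups, equal to the unramified subgroup
for almost all $v$. There is a cochain $t$ such that $dt=z$ and
$e_v-t_v\in L_v$ for all $v$ if and only if $[z,e]$ vanishes on the classes that
are orthogonal to every $L_v$.

\smallskip

Until the end of Section \ref{symp} we fix a power of two $n\geq4$ and a
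generator $\zeta$ of $\mu_n$, which identifies $\mu_n$ with $\frac1n\Z/\Z$. Let
$K$ be a finite Galois extension of $k$ containing $\mu_{2n}$, and let
$\De=\Gal(K/k)$. All $\De$-modules below are finite of 2-power order. We call a
place {\em split} if it is finite, odd, and completely split in $K$.

For a split place $x$ choose a Frobenius element $\Fr_x$, and an element
$\sigma_x\in I_x$ that multiplies the $n$-th roots of a uniformiser by $\zeta$.
Put $H_x=\Hom(\Ga_x,\Z/n)$. If $nM=0$, an element of
$H_x\otimes M=\Hom(\Ga_x,M)$ is given by its values $(u_x,f_x)$ at $\sigma_x$ and
$\Fr_x$. Up to sign, the cup-product on $H_x$ is the symplectic form $uf'-fu'$.
For a finite set $\Si$ of split places let $H_\Si=\oplus_{x\in\Si}H_x$ and
$\ov H_\Si=H_\Si/2$, with the resulting forms $\la\,,\ra$. The map
$$\omega:H_\Si\otimes M\to\wedge^2M,\qquad \omega(h)=\sum_{x\in\Si}u_x\wedge f_x,$$
is invariant under $\Sp(H_\Si)$. For orthogonal vectors $y,y'$ we have the
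symplectic transformations
$$t_y(h)=h+\la h,y\ra y,\qquad t_{y,y'}(h)=h+\la h,y\ra y'+\la h,y'\ra y.$$

\begin{defi}
A {\bf frame} consists of a field $K$ as above; a character
$\chi:\Ga\to\{\pm1\}$; a finite set of places $S$ containing the archimedean
places, the places above $2$ and those ramified in $K(\chi)$; a split place $w$
at which $\chi$ is ramified; a set $\Si\subset S$ of split places at which
$\chi$ is trivial; and a finite subset $\Omega\subset\Ga$.

A {\bf twist} of the frame is a character $\chi':\Ga\to\{\pm1\}$, equal to
$\chi$ on $\Omega$ and on $\Ga_v$ for $v\in S$, such that the set $Q$ of places
outside $S$ where $\chi'$ ramifies is non-empty and consists of split places.
\end{defi}

Let $\chi'$ be a twist, or let $\chi'=\chi$ and $Q=\emptyset$. Let $M$ be a
$\De$-module. For $v\notin S$ we call a cocycle $\Ga_v\to M^{\chi'}$ {\em good}
if $v\notin Q$ and the cocycle is unramified, or if $v\in Q$ and the cocycle
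factors through $\chi'_v:\Ga_v\to\{\pm1\}$. This depends only on its class. Good
cocycles lift to good cocycles along surjections of modules. Let
$\ZZ_S(M,\chi')$ be the group of cocycles $\Ga\to M^{\chi'}$ that are good
outside $S$, and let $\H_S(M,\chi')$ be the finite group of their classes. We
write $a_\Si=(a_x)_{x\in\Si}$. A cocycle is {\em normalised} if it vanishes
on $I_w$.

For $q\in Q$ the inflation $\H^2(\{\pm1\},\mu_n)\to\Br(k_q)$ is zero, because
$\zeta$ is a square in $k_q$. Hence, if $nM=0$, the good classes for $M$ and
for $M^*$ are orthogonal. If $2M=0$, they are exact annihilators of each other.

The next lemma is the usual quadratic refinement of the cup-product by a
Heisenberg group, cf. \cite{Za,PR}.

\begin{lem}\label{heis}
Let $r$ divide $n$, let $P$ be a free $(\Z/r)[\De]$-module, and let
$\phi:\wedge^2P\to\mu_r$ be equivariant. To a quadratic character $\psi$ and a
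class $c\in\H^1(k,P^\psi)$ one can attach numbers $\theta_v\in\Q/\Z$ with sum
zero, where $\theta_v$ depends only on $\psi_v$ and $c_v$. We have $\theta_v=0$
if $c_v=0$; if $v$ is a finite odd place where $K$, $\psi$, $c$ are unramified;
and if $v$ is split and $c_v$ factors through $\psi_v$. If $v$ is split and
$\psi_v=1$, then $\theta_v=\phi(u_v\wedge f_v)$.
\end{lem}
{\em Proof.} Choose a $\De$-stable basis of $P$ over $\Z/r$. Let $\wt P$ be the
central extension of $P$ by $\mu_r$ with a generator $\hat p$ for each basis
vector $p$, subject to $\hat p^r=1$ and $[\hat p,\hat p']=\phi(p\wedge p')$. The
group $\De\times\{\pm1\}$ acts on $\wt P$: the first factor permutes the
generators and the second inverts them. Up to a common sign, let $\theta_v$ be
the local invariants of the image of $c$ in $\H^2(k,\mu_r)$ under the connecting
map. The vanishing statements follow, the third one because $\zeta$ is a square
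in $k_v$. In the last case the norm of $v$ is 1 modulo $2n$, and the exponent of
$\wt P$ divides $2n$. The relation between $\sigma_v$ and $\Fr_v$ in the tame
Galois group then shows that the invariant is the commutator of lifts of $u_v$
and $f_v$. $\Box$

\medskip

For a $\De$-module $V$ with $2V=0$ let $\R_S(V,\chi')\subset\H_S(V,\chi')$ be the
subgroup of classes that are unramified at $w$ and trivial at $\Si$.

\begin{defi}
Let $\tau\in\Sp(\ov H_\Si)$. A twist $\chi'$ is a {\bf $\tau$-twist} if for every
$\De$-module $V$ with $2V=0$ there is an isomorphism
$\Phi:\H_S(V,\chi)\to\H_S(V,\chi')$ such that
$$(\Phi\beta)_\Si=\tau\beta_\Si,\qquad(\Phi\beta)_v=\beta_v\ \text{ for }v\in S\setminus\Si,$$
and such that $\Phi\beta=\beta$ in $\H^1(k,V)$ when $\beta\in\R_S(V,\chi)$.
\end{defi}

For a $\tau$-twist we have $\R_S(V,\chi')=\R_S(V,\chi)$, and we denote this group
by $\R_S(V)$. Its elements are trivial at $Q$, being both good and unramified
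there.

A $\tau$-twist of a frame with larger $K$, $S$, $\Omega$ is a $\tau$-twist of the
original frame. We shall use this freely. Let $\chi\psi$ be a $\tau$-twist. Any
$\tau'$-twist of the frame $(K,\chi\psi,S\cup Q)$ is a $\tau'\tau$-twist of
$(K,\chi,S)$. In particular, if $\chi\psi'$ is a $\tau'$-twist of
$(K(\psi),\chi,S\cup Q)$, then $\chi\psi\psi'$ is a $\tau'\tau$-twist of
$(K,\chi,S)$.

We now construct such twists. Let $\ov\La=\F_2[\De]$, with augmentation
$\varepsilon$ and with the involution defined by $\gamma^*=\gamma^{-1}$. By
Shapiro's lemma, $\H^1(k,\ov\La)=K^*/K^{*2}$. For $\xi\in\H^1(k,\ov\La)$ and
$m\in V$ let $\xi m$ be the image of $\xi$ under $\lambda\mapsto\lambda m$.

Let $y\in\ov H_{\Si\cup\{w\}}$. We say that a split place $q\notin S$ has
{\em type} $y$ if there is a class $\xi\in\H^1(k,\ov\La)$ that is unramified
outside $S\cup\{q\}$, equal to $y\otimes1$ on $\Si\cup\{w\}$, trivial at the other
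places of $S$, and such that $\xi(\sigma_q)=1$. By (PT2) this holds if $g=\Fr_q$
satisfies
\begin{equation}\label{type}
\beta(g)=\la y,\beta\ra\quad\text{for all }\beta\in\H^1(k,\ov\La)
\text{ unramified outside }S.
\end{equation}
Some $g\in\Ga_K$ satisfies (\ref{type}), because $\la y_v,\cdot\ra$ is evaluation
at an element of $\Ga_v$. Conversely, reciprocity gives
$\beta(\Fr_q)=\la y,\beta\ra$ for a place of type $y$, any $V$, and any
$\beta\in\H^1(k,V)$ unramified outside $S$.

We fix a class $\xi$ for each such place. Let $\nu_q\in\ov H_q$ be the non-trivial
unramified character. Then $\xi_q=\pi\otimes1+\nu_q\otimes s$, where $\pi$ is
ramified and the coefficient of 1 in $s\in\ov\La$ is zero. Following \cite{FIMR}
we call $s$ the {\em spin} of $q$. Hilbert reciprocity in $K$ gives $s=s^*$. If
$\gamma\in\De$ has order 2, the coefficient of $\gamma$ in $\lambda^*\lambda'$ is
an invariant alternating form on $\ov\La$. Lemma \ref{heis} with $r=2$ then shows
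that the coefficient of $\gamma$ in $s$ is zero. Thus every spin has the form
$\lambda+\lambda^*$. For distinct places $q_i$ of type $y$ or $0$, with classes
$\xi_i$, put $r_{li}=\xi_i(\Fr_{q_l})$ when $l\neq i$. Reciprocity gives
$r_{il}=r_{li}^*$.

\begin{lem}\label{three}
Let $g\in\Ga_K$ satisfy {\rm(\ref{type})}, and let $L\supset K$ be a finite Galois
extension of $k$. Suppose that three elements of $\ov\La$ are assigned to each
pair $(s_1,s)$ of elements of the form $\lambda+\lambda^*$. Then there are places
$q_1,q_2,q_3$ of types $y,0,0$, with Frobenius elements $g,1,1$ in $\Gal(L/K)$,
whose spins have the form $s_1,s,s$, and such that $r_{21},r_{31},r_{32}$ are the
elements assigned to $(s_1,s)$.
\end{lem}
{\em Proof.} Enlarge $L$ so that (\ref{type}) depends only on $g|_L$. We use only
places unramified in $L$. The classes attached to distinct places then map
$\Ga_L$ onto the product of the corresponding copies of $\ov\La$, as one sees
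from the inertia groups. So when we choose a new place we can prescribe its
$r_{li}$ with all earlier places.

For each possible value of $s_1$ choose a sequence of places of type 0, split in
$L$. For $l>i$ let $r_{li}$ be the third element assigned to the pair formed by
$s_1$ and the spin of the $i$-th place. Two places in the sequence have the same
spin; retain this pair. Now choose $q_1$ with Frobenius $g$ and with the
required values of $r_{21},r_{31}$ for all retained pairs at once. Finally keep
the pair that corresponds to the spin of $q_1$. $\Box$

\begin{prop}\label{mod2}
If $|\Si|\neq1,2$, a $\tau$-twist exists for every $\tau\in\Sp(\ov H_\Si)$.
\end{prop}
{\em Proof.} We first describe a step that changes $\chi$ on $\Si\cup\{w\}$. It
uses only that $\chi$ is unramified outside $S$. Let
$y\in\ov H_{\Si\cup\{w\}}$ satisfy $\la y,\chi\ra=1$. Write
$s_1=\lambda+\lambda^*$ with $\varepsilon(\lambda)=0$, which can be arranged by
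adding 1 to $\lambda$. Write $s=\eta+\eta^*$ and put $\rho=1+\eta\lambda$. Apply
Lemma \ref{three} with
$$r_{21}=\rho,\qquad r_{31}=\rho+\lambda,\qquad r_{32}=s+1.$$
In additive notation let $\chi'=\chi+\varepsilon(\xi_1+\xi_2+\xi_3)$. This
character is ramified at the $q_l$, and on $S$ it differs from $\chi$ by $y$.
A class in $\H^1(k_{q_l},V)$ is good if and only if it is orthogonal to
$\chi'_{q_l}$.

Consider the matrix $R$ with entries $R_{li}=\la\chi',\xi_i\ra_{q_l}$. Off the
diagonal $R_{li}=r_{li}$, and $R_{ll}$ is the spin of $q_l$ plus 0 or 1. The
character $\chi$ is non-trivial at $q_1$ and trivial at $q_2,q_3$. So
$\la\chi',\chi'\ra_{q_l}=0$ says that the row sums of $\varepsilon(R)$ are
$1,0,0$. It follows that
$$R=\begin{pmatrix}s_1+1&\rho^*&\rho^*+\lambda^*\\ \rho&s&s+1\\
\rho+\lambda&s+1&s\end{pmatrix}.$$
The lower right $2\times2$ block is its own inverse, and its Schur complement is
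$$s_1+1+\lambda^*s\lambda+\rho^*\lambda+\lambda^*\rho=1.$$
A class unramified outside $S\cup\{q_1,q_2,q_3\}$ is uniquely of the form
$\beta+\sum\xi_im_i$ with $\beta$ unramified outside $S$. It is good at the $q_l$
if and only if $R(m_1,m_2,m_3)^t=(\la y,\beta\ra,0,0)^t$. This system has a
unique solution, and $m_1=\la y,\beta\ra$. We obtain an isomorphism $\Phi$ that
acts on the components at $S$ by $t_y$ and fixes the classes orthogonal to $y$.

Let $y_1,y_2\in\ov H_\Si$ be orthogonal. Perform this step four times, with
$$y=\nu_w,\quad \nu_w+y_1,\quad \nu_w+y_2,\quad \nu_w+y_1+y_2,$$
each time adding the previous places to $S$. These vectors are mutually
orthogonal, so the condition $\la y,\chi\ra=1$ is maintained. Their sum is zero,
and the product of their transvections is $t_{y_1,y_2}$. When $\Omega$ is empty
we have therefore constructed a $t_{y_1,y_2}$-twist. The group $\Sp(\ov H_\Si)$
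is trivial or non-abelian simple, so it is generated by these elements.

For general $\Omega$ choose $\tau$-twists $\chi\psi_1,\chi\psi_2,\ldots$ ignoring
$\Omega$, each for a frame whose field contains the fields of the earlier
$\psi_i$. Two of them agree on $\Omega$, and then $\chi\psi_i\psi_l$ is a
$\tau^2$-twist of the given frame. Squares generate $\Sp(\ov H_\Si)$, so we are
done. $\Box$

\section{When a cocycle survives a twist}\label{surv}

Fix a frame with $|\Si|\neq1,2$. Let $M$ be a $\De$-module, of any 2-power
exponent, and let $a\in\ZZ_S(M,\chi)$ be normalised with $a_\Si=0$. A
{\em transport} of $a$ to a twist $\chi'$ is a normalised cocycle
$a'\in\ZZ_S(M,\chi')$ such that
$$a'\equiv a\bmod 2M,\qquad a'_v-a_v\in d(2M)\ \text{ for }v\in S\setminus(\Si\cup\{w\}).$$
Here the congruence is one of functions on $\Ga$, and $d(2M)$ is the group of
local coboundaries of elements of $2M$. The {\em defect} of $a'$ is the pair
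$(a'_\Si,\,a'_w-a_w)$.

\begin{theo}\label{persist}
For every $\tau\in\Sp(\ov H_\Si)$ the cocycle $a$ has a transport with zero
defect to some $\tau$-twist.
\end{theo}

If $2M=0$, we use Proposition \ref{mod2} and take $a'=a$. For the rest of this
section let $j\geq1$, and assume the theorem for all frames and all modules
killed by $2^j$. Let $2^{j+1}M=0$ and put $Z=2^jM$.

Given twists $\chi\psi_1,\ldots,\chi\psi_r$, set $\psi_0=1$ and
\begin{equation}\label{F}
F=\Big\{(m_0,\ldots,m_r)\in\prod_{i=0}^rM^{\psi_i}:\ m_i\equiv m_0\bmod2M\Big\}.
\end{equation}
This is a module for $\Gal(K'/k)$, where $K'=K(\psi_1,\ldots,\psi_r)$, and the
places of $\Si\cup\{w\}$ split in $K'$. Let $p_i$ be the projections. The module
$F$ contains $Z^{r+1}$, but $2^jF$ is only the diagonal copy $D$ of $Z$. Thus a
cocycle modulo $2^jF$ determines the differences between its components modulo
$2^{j+1}$. We use this three times.

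\begin{lem}\label{weak}
For every $\tau$ there is a transport of $a$ to a $\tau$-twist whose defect has
values in $Z$.
\end{lem}
{\em Proof.} We begin with squares. An {\em approximate transport} to $\chi'$ is
a cochain $b:\Ga\to M^{\chi'}$ together with local cocycles $x_v\equiv b_v\bmod Z$
for all $v$, subject to the following conditions: $b$ is a cocycle modulo $Z$;
$b\equiv a\bmod 2M$; $x_v$ is good for $v\notin S$; $x_v-a_v\in d(2M)$ for
$v\in S$; and $x_w=a_w$. Its {\em error} is the restriction of $[db,b-x]$ to the
finite group $\R_S(Z^*)$.

Suppose that $\chi'$ is a $\tau'$-twist for some $\tau'$, and that the error is
zero. Apply (PT2), taking for $L_v$ the whole group at $\Si$, the unramified
classes at $w$, zero at the other places of $S$, and the good classes outside
$S$. The orthogonal classes form $\R_S(Z^*)$. We obtain a cochain $t$ such that
$b-t$ is a transport whose defect has values in $Z$.

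We now construct $\tau$-twists $\chi\psi_i$ and approximate transports
$(b_i,x_i)$ to them, with errors $o_i$. Start with $\psi_0=1$, $b_0=a$,
$x_{0,v}=a_v$, and suppose that they have been constructed for $i\leq r$. Then
$b=(b_i)$ and $x_v=(x_{i,v})$ have values in the module (\ref{F}). The cocycle
$z=db$ has values in $Z'=Z^{r+1}$ and is everywhere locally trivial. By the Hasse
principle for $\Br(K)$ it becomes trivial over $K$. Hence $z=dt$, where $t$ has
values in the module $Z''\supset Z'$ coinduced from $\Ga_K$.

Put $\wt F=(F\oplus Z'')/Z'$. Then $\tilde b=b-t$ is a cocycle with values in
$\wt F^\chi$. By weak approximation in $K^*$ we can change $t$ by a cocycle so
that $\tilde b_v=x_v$ for $v\in\Si\cup\{w\}$. Choose $S'\supset S$ such that $K'$,
$b$, $t$ are unramified outside $S'$. The module $\wt F/D$ is killed by $2^j$.
By the induction hypothesis, $\tilde b$ modulo $D$ has a transport with zero
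defect to a $\tau$-twist $\chi\psi$ of $(K',\chi,S')$.

Lift this transport to a cochain $\tilde b'$ and put $b'=\tilde b'+t$. Since
$2\wt F=2F$, the cochain $b'$ has values in $F$ and is congruent to $b$ modulo
$2F$. Its coboundary for the new action is congruent to $z$ modulo $D$. For
$v\in S'$ we have $b'_v\equiv b_v+dm_v\bmod D$, where $m_v\in2F$, and $m_v=0$ on
$\Si\cup\{w\}$. Put $x'_v=x_v+dm_v$. For $v\notin S'$ let $x'_v$ be a good cocycle
lifting $b'_v$ modulo $Z'$. Then $p_i(b',x')$ is an approximate transport of $a$
to $\chi\psi_i\psi$. Let $\psi_{r+1}=\psi$ and $(b_{r+1},x_{r+1})=p_0(b',x')$.

We claim that the error of $p_i(b',x')$ is $o_i+o_{r+1}$. The map
$p_i-p_0:Z'\to Z$ kills $D$. So it sends $db'$ to $db_i$, and it sends
$b'_v-x'_v$ to $b_{i,v}-x_{i,v}$ for $v\in S'$. For $v\notin S'$ the image of
$b'_v-x'_v$ differs from $b_{i,v}-x_{i,v}$ by a cocycle, which is unramified
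unless $\psi$ ramifies at $v$. At the places where $\psi$ ramifies the elements
of $\R_S(Z^*)$ are trivial. So this cocycle does not affect the error, which
proves the claim.

Eventually $o_{r+1}=o_i$ for some $1\leq i\leq r$. Then $p_i(b',x')$ is an
approximate transport to a $\tau^2$-twist with zero error. This proves the lemma
for $\tau^2$.

Suppose that the lemma holds for a given $\tau$, for all frames with the given
$\Si$ and all $M$ and $a$. Then it has the following extension.

\smallskip

$(*)$ {\em Let $a$ be normalised, and let $a_\Si$ have values in a submodule
$Z'\subset M[2]$. There are a $\tau$-twist $\chi'$ and a normalised
$a'\in\ZZ_S(M,\chi')$, satisfying the conditions for a transport with $2M+Z'$ in
place of $2M$, such that $a'_\Si\equiv\tau a_\Si$ and $a'_w\equiv a_w$ modulo
$2^jM$.}

\smallskip

\noindent Indeed, weak approximation and corestriction from $K$ give a cocycle
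$c$ with values in $Z'$ such that $c_\Si=a_\Si$ and $c_w=0$. Enlarge $S$,
transport $a-c$, and add a cocycle representing $\Phi c$.

Taking $Z'=Z$ in $(*)$, we see that the set of $\tau$ for which the lemma holds
is closed under products. It contains the squares, so it is the whole group.
$\Box$

\begin{lem}\label{sigma}
In Lemma \ref{weak} one can arrange that $a'_\Si=0$.
\end{lem}
{\em Proof.} We may assume that $\Si\neq\emptyset$ and that the values of $a$
generate $M$. The element $\sigma=\sigma_w$ acts as $-1$, so every normalised
cocycle satisfies
\begin{equation}\label{norm}
a(g\sigma)=a(g),\qquad a(g\sigma g^{-1})=2a(g)\qquad(g\in\Ga).
\end{equation}
Hence $N=a(\Ga_K)=a(\Ga_{K(\chi)})$ is a submodule containing $2M$.

{\em Step 1: a restriction on the defect.} A non-trivial quadratic character of
$\Ga_K$ that is unramified above $w$ is non-trivial on $\Ga_{K(\chi)}$. By
Chebotarev's theorem we can add to $S$ a finite set $S_1$ of places split in
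$K(\chi)$ with the following property: a quadratic character of $\Ga_K$ that is
unramified outside $S$, unramified above $w$, and trivial above $S_1$, is trivial.

We claim that now $a'_\Si$ has values in $2N$ for any transport $a'$ to a
$\tau$-twist. The restrictions of $a$ and $a'$ to $\Ga_K$ give homomorphisms to
$N/2N$. These define classes $\beta\in\H_S(V,\chi)$ and $\beta'\in\H_S(V,\chi')$,
where $V$ is coinduced from the $\Ga_K$-module $N/2N$. They agree above $S_1$.
By (\ref{norm}) and $4M\subset2N$, they also agree on all inertia groups above
$w$. Therefore $\Phi^{-1}\beta'=\beta$, and $\beta'_\Si=\tau\beta_\Si=0$.

{\em Step 2: auxiliary twists and places.} List the elements of
$\ov H_\Si\otimes(Z\cap2N)$ as $h_1,\ldots,h_r$. Choose a basis $(y_l)$ of
$\ov H_\Si$ and write $h_i=\sum_ly_l\otimes z_{il}$. Apply Lemma \ref{weak} $r$
times, with $\Si$ replaced by the empty set and with increasing $S$. We obtain
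transports $a_i$ of $a$ to 1-twists $\chi\psi_i$, with $a_{i,\Si}=0$ and
$a_{i,w}\equiv a_w\bmod Z$, such that the sets $Q_i$ are disjoint. Let $F$ be as
in (\ref{F}), let $\tilde a=(a,a_1,\ldots,a_r)$, and let $S'=S\cup\bigcup Q_i$.

Let $\sigma_i=\sigma_q$ for some $q\in Q_i$. It acts on $F^\chi$ by changing the
sign of the $i$-th coordinate, and $a(\sigma_i)=0$. The group
$a_i(\Ga_{K'(\chi)})$ contains $2M$ by (\ref{norm}). Modulo $2M$ it is equal to
$a(\Ga_{K'(\chi)})=N$, so it is $N$. For $g\in\Ga_{K'(\chi)}$ the value of
$\tilde a$ on the commutator $[\sigma_i,g]$ has $i$-th coordinate $-2a_i(g)$, and
its other coordinates are zero. So there are products $g_l$ of commutators in
$\Ga_K$ with
$$\tilde a(g_l)=z_l:=(0,z_{1l},\ldots,z_{rl}).$$

Each $g_l$ satisfies (\ref{type}) with $y=0$, whatever the set $S$. Apply
Lemma \ref{three} to $K$, to $g_l$, and to a field $L\supset K'(\chi)$ over which
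$\tilde a$ vanishes. Use the set $S'$ enlarged by the places already chosen.
Write $s_1=\lambda+\lambda^*$ and prescribe
$$r_{21}=\lambda,\qquad r_{31}=\lambda^*,\qquad r_{32}=s+\lambda^*.$$
We get a triple $P_l$ of places. The sum of their three classes is trivial on
$S'$ and on the other triples. On $P_l$ it equals $\pi_l\otimes1$, where
$\pi_l\in\ov H_{P_l}$ is ramified at each of the three places. Let
$P=\bigcup P_l$. By reciprocity, for any $\De$-module $V$ killed by 2,
\begin{equation}\label{orth}
\la\beta_P,\pi_l\ra=0\quad\text{for all }\beta\in\H_{S'\cup P}(V,\chi).
\end{equation}
In contrast, $\tilde a_P$ has values in $Z^{r+1}$ and
$\la\tilde a_P,\pi_l\ra=z_l$.

{\em Step 3: choosing the right component.} Apply $(*)$ to $\tilde a$ and the
frame with data $K'$, $\chi$, $S'\cup P$, $\Si\cup P$, using the transformation
$\tau'=(\prod_lt_{y_l,\pi_l})\,\tau$. We get a $\tau'$-twist $\chi\psi$ and a
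cocycle $(a'_0,\ldots,a'_r)$. Its restriction to $\Si$ is $\sum y_l\otimes z_l$
modulo $D$. In other words,
$$a'_{0,\Si}=h,\qquad a'_{i,\Si}=h+h_i\quad(1\leq i\leq r)$$
for some $h\in\ov H_\Si\otimes Z$. On $P$ the $a'_i$ have values in $Z$.

Let $\xi$ be the class attached to a place $q\in P$, and let $m\in V$. By
(\ref{orth}), $\Phi(\xi m)$ has the same components as $\xi m$ on $S'\cup P$. So
it is trivial on $S'$, takes the value $m$ on $\sigma_q$, and is unramified on
$P\setminus\{q\}$. By subtracting such classes we can remove the ramification at
$P$ in a unique way.

Doing this to $\Phi\beta$ for $\beta\in\H_{S'}(V,\chi)$ gives an isomorphism onto
$\H_{S'}(V,\chi\psi)$. These $\beta$ are trivial on $P$. So the isomorphism acts
by $\tau$ at $\Si$ and is the identity on $\R_{S'}(V,\chi)$. Hence $\chi\psi$ is a
$\tau$-twist of $(K,\chi,S',\Si)$, and each $\chi\psi_i\psi$ is a $\tau$-twist of
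$(K,\chi,S,\Si)$. Doing the same to $a'_i$, with $V=Z$, gives a transport of $a$
to $\chi\psi_i\psi$. By Step 1 applied to $a'_0$, we have $h=h_i$ for some $i$.
For this $i$ we get $a'_{i,\Si}=0$. $\Box$

\medskip

\noindent{\em End of proof of Theorem \ref{persist}.} We construct transports
$a_i$ to $\tau$-twists $\chi\psi_i$ with defects $(0,\delta_i)$, where $\delta_i$
has values in $Z$. Given $a_1,\ldots,a_r$, apply Lemma \ref{sigma} to the cocycle
$(a,a_1,\ldots,a_r)$ with values in (\ref{F}). This gives a $\tau$-twist
$\chi\psi_{r+1}$ and a transport whose defect at $w$ has values in $2^jF=D$. Let
$a_{r+1}$ be its zeroth component. Its $i$-th component is then a transport of
$a$ to the $\tau^2$-twist $\chi\psi_i\psi_{r+1}$, with defect
$(0,\delta_i+\delta_{r+1})$. Eventually this is zero for some $i\geq1$. So the
theorem holds for squares, and by composition it holds for all $\tau$. $\Box$

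\section{Symplectic transformations induced by twists}\label{symp}

We now allow $a_\Si\neq0$. Let $\La=(\Z/n)[\De]$. The ring
$\End(H_\Si)\otimes\La$ acts on $H_\Si\otimes M$ for every $\La$-module $M$. We
call an invertible element $g$ of this ring {\em unitary} if
$\phi(\omega(gh))=\phi(\omega(h))$ for all $M$, all $h\in H_\Si\otimes M$ and all
equivariant $\phi:\wedge^2M\to\mu_n$. The elements of $\Sp(H_\Si)$ are unitary.

Consider a triple $(M,N,a)$, where $M$ is a $\La$-module, $N$ is a submodule
containing $2M$, and $a\in\ZZ_S(M,\chi)$ is normalised with
$a_\Si\in H_\Si\otimes N$. We say that $g$ is {\em realised} on this triple if
there are a twist $\chi'$ and a normalised $a'\in\ZZ_S(M,\chi')$ such that
\begin{equation}\label{real}
a'\equiv a\bmod N,\qquad a'_\Si=ga_\Si,\qquad a'_v-a_v\in dN\ \text{ for }v\in S\setminus\Si.
\end{equation}

\begin{prop}\label{approx}
Let $|\Si|\geq3$ and $\tau\in\Sp(\ov H_\Si)$. On any triple $(M,N,a)$ some
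unitary element congruent to $\tau$ modulo $2$ is realised.
\end{prop}
{\em Proof.} Kummer theory, corestriction and Shapiro's lemma give a map
\begin{equation}\label{cores}
K(\chi)^*\to\H^1(K(\chi),\Z/n)\to\H^1(K,(\Z/n)^\chi)=\H^1(k,\La^\chi),
\end{equation}
which reduces modulo 2 to the norm map to $K^*/K^{*2}$. Together with weak
approximation it provides the following.

\smallskip

(1) For each vector $y_l$ of a basis of $H_\Si$, a cocycle $c_l$ with values in
$\La^\chi$ such that $c_{l,\Si}=y_l\otimes1$ and $c_{l,w}=0$.

(2) A cocycle $b$ with values in $\La^\chi$ such that $b_\Si=0$ and
$b(\sigma_w)\equiv1\bmod2$.

(3) For each $\beta\in K^*/K^{*2}$ that is trivial above $\Si\cup\{w\}$ and
satisfies $\beta\cup\chi=0$ in $\Br(K)$, a cocycle $b_\beta$ lifting $\beta$ and
vanishing at $\Si\cup\{w\}$. Here we use weak approximation on the conic that
expresses $\beta$ as a norm.

\smallskip

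\noindent Enlarge $S$ so that $b$ and the $c_l$ are unramified outside $S$. Let
$n=2^e$. Choose finite sets $S=S_e\subset\dots\subset S_1$ such that $b_\beta$ is
unramified outside $S_i$ whenever $\beta$ is unramified outside $S_{i+1}$. Write
$a_\Si=\sum y_l\otimes m_l$ with $m_l\in N$, and put $a_0=a-\sum c_lm_l$.

If $\lambda\in(\Z/2n)[\De]$ lifts $b(\sigma_w)$, then $2b+d\lambda$ is a
normalised cocycle with values in $(\Z/2n)[\De]^\chi$. Apply
Theorem \ref{persist}, with the set $S_1$, to the direct sum of this cocycle,
$a_0$, and the $b_\beta$ for $\beta$ unramified outside $S_2$. We get a
$\tau$-twist $\chi'$ and transports $a'_0$, $b'_\beta$. The transport of
$2b+d\lambda$ has the form $2b'+d'\lambda$, where $d'$ is the coboundary for the
new action. Here $b'\in\ZZ_S(\La,\chi')$ has the same local classes as $b$
on $S_1$.

Let $c$ be one of the $c_l$. We show by induction on $i$ that the class
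$\Phi(c\bmod2)$ lifts to a class in $\H_{S_i}(\La/2^i,\chi')$ that agrees with $c$
on $S_i\setminus\Si$. This is clear for $i=1$. Given such a class, choose local
lifts $x_v$ modulo $2^{i+1}$, equal to $c_v$ on $S_i\setminus\Si$ and good
outside $S_i$. By the Hasse principle for $\H^2(k,\ov\La)=\Br(K)[2]$ there is a
global lift $c''$. Write $c''_v-x_v=2^ie_v$, with $e_v\in\H^1(k_v,\ov\La)$
unramified for almost all $v$.

At each place of $K$ the class of $\chi'$ is killed by
$2^i:\H^1(\Z/2)\to\H^1((\Z/2^{i+1})^{\chi'})$, since its image is the coboundary
of $2^{i-1}$. So by (PT2) we can correct $c''$ as required, provided that
$\sum_v\inv_v(e_v\cup\beta_v)=0$ for every $\beta\in\H_{S_{i+1}}(\ov\La,\chi')$
such that $\beta_\Si=0$ and $\beta\cup\chi'=0$ in $\Br(K)$.

The reduction $\bar b'$ of $b'$ satisfies these conditions, because it agrees
with a norm on $S$ and is good elsewhere. Hence
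$\beta=\bar b'\eta+\beta_0$, where $\eta\in\La$, $\beta_0\in\R_{S_{i+1}}(\ov\La)$
and $\beta_0\cup\chi'=0$. The class $\beta_0$ is trivial at $Q$, so
$\beta_0\cup\chi=0$. It is also trivial above $w$, being unramified and
orthogonal to $\chi$. Thus $\beta$ is the reduction of
$B'=b'\eta+b'_{\beta_0}$. This cocycle is good outside $S_i$, and on $S_i$ it has
the same classes as $B=b\eta+b_{\beta_0}$. Both vanish on $\Si$. We pair
$\La/2^{i+1}$ with itself by the cup-product over $K$. Reciprocity, applied to
$c''\cup B'$ and then to $c\cup B$, gives
$$\sum_v\inv_v(e_v\cup\beta_v)=-\sum_v\inv_v(x_v\cup B'_v)
=-\sum_{v\in S_i}\inv_v(c_v\cup B_v)=0.$$
This completes the induction.

We now have $c'_l\in\ZZ_S(\La,\chi')$ with the same classes as $c_l$ on
$S\setminus\Si$, and with $c'_{l,\Si}\equiv\tau y_l\otimes1\bmod2$. After adding a
coboundary we have $c'_{l,w}=0$. Define $g$ by $g(y_l\otimes1)=c'_{l,\Si}$. Then
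$a'=a'_0+\sum c'_lm_l$ satisfies (\ref{real}). Any element of any
$H_\Si\otimes M$ is the image of $(c_{l,\Si})_l$ under a homomorphism from a free
$\La$-module. So Lemma \ref{heis}, applied to $(c_l)$ and to $(c'_l)$, shows that
$g$ is unitary. $\Box$

\medskip

We record the effect of changing a decomposition group. Let $\kappa$ be the
cyclotomic character. If for some $x\in\Si$ we replace $\Ga_x$ by its conjugate
under $\gamma\in\Ga$, the coordinates of a cocycle with values in $M^\chi$ change
by
\begin{equation}\label{conj}
(u_x,f_x)\mapsto\chi(\gamma)\,(\kappa(\gamma)^{-1}\gamma u_x,\ \gamma f_x).
\end{equation}
This transformation is unitary.

\begin{theo}\label{move}
Every $\tau\in\Sp(H_\Si)$ is realised on every triple $(M,N,a)$.
\end{theo}
{\em Proof.} By adding to $\Si$ new places at which $a$ is trivial, we may assume
that $|\Si|\geq5$. Fix $\Si$, $w$ and $\chi_w$. We call an element of
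$\End(H_\Si)\otimes\La/2^j$ {\em realisable over} $K$ if, for every frame with
these data and the field $K$, and for every triple, some unitary lift of this
element is realised. Products of realisable elements are realisable, so these
elements form a finite group.

We prove by induction on $j$ that all elements of $\Sp(H_\Si/2^j)$ are
realisable, for all $K$ and all choices of decomposition groups. The case $j=1$
is Proposition \ref{approx}. Assume the statement for $j$, where $2^j<n$, and work
modulo $2^{j+1}$. Let $\fu$ be the group of elements $W=\sum W_\gamma\gamma$ of
$\End(\ov H_\Si)\otimes\ov\La$ such that for all $y,y'$
\begin{equation}\label{u}
\la W_\gamma y,y'\ra=\la W_{\gamma^{-1}}y',y\ra,\qquad
\la W_\gamma y,y\ra=0\ \text{ if $\gamma$ has order 2}.
\end{equation}

{\em Step 1: for each $\tau$ there is $W\in\fu$ such that $(1+2^jW)\tau$ is
realisable.} Suppose not. For each $W\in\fu$ choose a frame, with character
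$\chi_W$, and a triple $(M_W,N_W,a_W)$ on which no unitary lift of $(1+2^jW)\tau$
is realised. Let $\chi$ be one of the $\chi_W$.

Choose a finite Galois extension $K'$ of $k$, split at $\Si\cup\{w\}$, that
contains all $K(\chi\chi_W)$. For each element of order 2 in $\De$ fixing
$\sqrt{-1}$, write $K=K_0(\sqrt\delta)$, where $K_0$ is its fixed field. We can
take $\delta$ close to 1 above $\Si\cup\{w\}$, and then assume that
$\sqrt[4]\delta\in K'$. Such an element has no lift of order 2 to
$\De'=\Gal(K'/k)$. As $\mu_{2n}\subset K$, it follows that an element of order 2
in $\De'$ either maps to 1 in $\De$ or inverts $\mu_n$.

Apply the induction hypothesis over $K'$ to the direct sum of the $a_W$, with
values in $\oplus M_W^{\chi\chi_W}$. We realise a unitary element
$g\equiv(1+2^jW')\tau$. Its action on the summand indexed by $W$ is through the
ring homomorphism $\gamma\mapsto(\chi\chi_W)(\gamma)\,\gamma|_K$. So on each of
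the triples we have realised a unitary lift of $(1+2^jW_0)\tau$, where $W_0$ is
the image of $W'$ under $\De'\to\De$. To get a contradiction we check that
$W_0\in\fu$.

For $\gamma\in\De'$ define an equivariant bilinear form $\phi_\gamma$ on
$P=(\Z/2^{j+1})[\De']$ as follows. It sends $(\rho,\rho\gamma)$ to
$\rho(\zeta^{n/2^{j+1}})$ for $\rho\in\De'$, and it is trivial on the other pairs
of basis vectors. Apply the unitarity of $g\tau^{-1}$ to
$h=(y\otimes1,y'\otimes1)$ and to the alternating form on $P\oplus P$ defined by
$\phi_\gamma$. This gives the first identity in (\ref{u}) for $W'$. If $\gamma$
has order 2 and inverts $\mu_n$, then $\phi_\gamma$ is itself alternating, and
$h=y\otimes1$ gives the second identity. Now sum $\la W'_\gamma y,y\ra$ over the
lifts $\gamma$ of an element of order 2 in $\De$. The terms with
$\gamma\neq\gamma^{-1}$ cancel in pairs and the others vanish. So $W_0\in\fu$.

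{\em Step 2: the realisable part of $\fu$.} Let $\fr$ be the group of $W\in\fu$
such that $1+2^jW$ is realisable. By Step 1 it is stable under
$\Sp(\ov H_\Si)$. Identify $\End(\ov H_\Si)$ with $\ov H_\Si\otimes\ov H_\Si$ by
means of the symplectic form, and put
$$[y,y';\lambda]=y\otimes y'\otimes\lambda+y'\otimes y\otimes\lambda^*.$$
Let $\fu_1$ be the span of these elements, and let $\fu_0$ be the span of those
with $\la y,y'\ra=0$. The symplectic group acts trivially on $\fu_1/\fu_0$, and
$y\otimes y\mapsto y$ identifies $\fu/\fu_1$ with the simple module $\ov H_\Si$.

Let $y,y'$ be linearly independent and orthogonal. The additive group
$\fa=\{\lambda:[y,y';\lambda]\in\fr\}$ does not depend on the pair, by Witt's
theorem. We claim that every $W\in\fr$ is a scalar matrix modulo $\fa$.

Put $y$ and $y'$ in orthogonal hyperbolic planes $U$ and $U'$. Choose
$\rho\in\Sp(U)$ and $\rho'\in\Sp(U')$ of order 3. The operator
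$(\rho+\rho^2)(\rho'+\rho'^2)$ projects $\ov H_\Si\otimes\ov H_\Si$ onto
$(U\otimes U')\oplus(U'\otimes U)$. The group algebra of $\Sp(U)\times\Sp(U')$
maps onto $\End(U\otimes U')$. Hence $\la Wy,y'\ra\in\fa$. This holds for all
such pairs, so $W$ preserves every line modulo $\fa$. The claim follows.

{\em Step 3: $1\in\fa$ and $\fr\not\subset\fu_1$.} If $j\geq2$, the square of
$(1+2^jW)t_y^{2^{j-1}}$ is $t_y^{2^j}$. So $\fr$ contains $y\otimes y$ for all
$y$, and both assertions follow.

Let $j=1$. Use a symplectic basis. For a symmetric matrix $B$, Step 1 gives a
realisable element
$$g_B=\begin{pmatrix}1+2P_B&\wt B\\2C_B&1+2D_B\end{pmatrix},\qquad\wt B\equiv B\bmod2.$$
We take $B$ and $B'$ among the matrices $B_{il}$, $1\leq i<l\leq4$, with entries
1 in positions $(i,l)$, $(l,i)$ and 0 elsewhere. Since $g_B^2\in1+2\fr$, the upper
right block shows that
$$E(B)=B+P_BB+BD_B$$
has entries in $\fa$. Next, $g_Bg_{B'}-g_{B'}g_B=2Wg_{B'}g_B$ with $W\in\fr$. The
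upper left block of $W$ is $BC_{B'}+B'C_B$, whose fifth row is zero. As $W$ is
scalar modulo $\fa$, it is zero modulo $\fa$. So
$$E(B,B')=P_BB'+BD_{B'}+P_{B'}B+B'D_B$$
has entries in $\fa$. Write $P^{il}$, $D^{il}$ for $P_{B_{il}}$, $D_{B_{il}}$.
Then
\begin{align*}
E(B_{12})_{12}&=1+P^{12}_{11}+D^{12}_{22},&
E(B_{12},B_{13})_{13}&=P^{12}_{11}+D^{13}_{23}+D^{12}_{33},\\
E(B_{13},B_{24})_{43}&=P^{24}_{41}+D^{13}_{23},&
E(B_{12},B_{24})_{42}&=P^{12}_{44}+P^{24}_{41}+D^{12}_{22},\\
E(B_{12},B_{34})_{43}&=P^{12}_{44}+D^{12}_{33}.
\end{align*}
The sum of these five elements is 1. Thus $1\in\fa$.

Now take realisable elements $(1+2W)t_y$ and $(1+2W')t_{y,y'}$, where $y,y'$ are
orthogonal and independent modulo 2. Let $h\in\ov H_\Si$ be the class of $W$ in
$\fu/\fu_1$. The square of the first element gives an element of $\fr$ with
class $(1+\la h,y\ra)y$. Since $t_y$ and $t_{y,y'}$ commute, the commutator of
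the two elements gives one whose class is congruent to $\la h,y\ra y'$ modulo
$y$. One of these classes is non-zero.

{\em Step 4: conclusion.} Let $y\in\ov H_x$ and $y'\in\ov H_{x'}$ be non-zero,
where $x\neq x'$, and let $\gamma\in\Ga$. Step 3 also applies after conjugating
$\Ga_x$ by $\gamma$. If we put $\gamma$ in $\Omega$, the change of coordinates
(\ref{conj}) is the same for $\chi$ and for its twists. It takes $[y,y';1]$ in the
new coordinates to $[y,y';\gamma^{-1}]$ in the old ones. Hence $\fa=\ov\La$,
and $\fu_0\subset\fr$ by bilinearity.

By Step 3 we also have $\fr+\fu_1=\fu$. So the symplectic group acts trivially on
$\fu/\fr$. The commutator of $(1+2^jW)\tau$ and $(1+2^jW')\tau'$ therefore lies in
$(1+2^j\fr)[\tau,\tau']$, and $[\tau,\tau']$ is realisable. The group
$\Sp(H_\Si/2^{j+1})$ is perfect, because $|\Si|\geq3$. This completes the
induction. $\Box$

\section{Descent on Kummer varieties}\label{kum}

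Let $A$ be an abelian variety of dimension at least 2 over $k$, and let
$\alpha:\Ga\to A[2]$ be a cocycle defining the 2-covering $Y$. The variety
$Y^\chi$ is the form of $\ov A$ on which $g\in\Ga$ acts by
$y\mapsto\chi(g)gy+\alpha(g)$. The Kummer variety $X$ is the quotient by
$\pm1$ of the blow-up of $Y$ in the fixed points, see \cite[\S2]{SZ}. Let
$X_0\subset X$ be the complement of the exceptional divisor. We write $\Br_0(X)$
for the image of $\Br(k)$. The group $\Br(X)/\Br_0(X)$ is finite
\cite[Cor. 2.8]{SZ}.

For any $n\geq1$, multiplication by $n$ gives a pro-\'etale Galois covering
$\ov A\setminus A[2n]\to X_0$ with group
$$E_n=\{(m,g,\epsilon)\in A[2n]\rtimes(\Ga\times\{\pm1\}):\ nm=\alpha(g)\}.$$
A section of $E_n\to\Ga$ is a pair $(\chi,a)$, where $a:\Ga\to A[2n]^\chi$ is a
cocycle with $na=\alpha$. It defines an $n$-covering $Y_a\to Y^\chi$, and all
$n$-coverings of $Y^\chi$ arise in this way. Condition $({\rm D}_n)$ says that
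some $Y_a$ is everywhere locally soluble.

\begin{defi}
Let $\Br_{(n)}(X)$ be the intersection of $\Br(X)$ with the image of
$\H^2(E_n,\mu)$ in $\Br(X_0)$. Let $X(\A_k)^{(n)}$ be the closure in $X(\A_k)$ of
the set of points of $\prod_vX_0(k_v)$ that lift to an adelic point of
some $Y_a$.
\end{defi}

Thus $({\rm D}_n)$ is equivalent to $X(\A_k)^{(n)}\neq\emptyset$.

\begin{lem}\label{easy}
We have $\Br(X)[n]\subset\Br_{(2n)}(X)$ and
$X(\A_k)^{(n)}\subset X(\A_k)^{\Br_{(n)}(X)}$.
\end{lem}
{\em Proof.} By purity, removing a finite set from $\ov A$ changes neither
$T=\pi_1(\ov A)$ nor $\H^2(\ov A,\mu_n)$. The latter group is killed by $[n]^*$.
Hence $\H^2(X_0,\mu_n)=\H^2(\pi_1(X_0),\mu_n)$. An element of $\Br(X)[n]$
therefore comes from an extension of $\pi_1(X_0)$ by $\mu_n$. Sending $t\in T$ to
the $2n$-th power of any lift of $t$ is an equivariant homomorphism. Its image is
a normal subgroup that maps isomorphically onto $2nT$. So the extension comes
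from $\pi_1(X_0)/2nT=E_{2n}$.

The pull-back of $\theta\in\H^2(E_n,\mu)$ to the part of $Y_a$ over $X_0$ is the
constant class $(\chi,a)^*\theta\in\Br(k)$. This gives the second inclusion.
$\Box$

\medskip

Until Theorem \ref{main} let $n$ be a power of 2, and put $M=A[2n]$ and
$N=2M=A[n]$. Choose a finite Galois extension $K\supset k(M,\mu_{8n})$ over which
$\alpha$ vanishes, with group $\De$. We use the notation of the previous
sections with $4n$ in place of $n$. Let $E$ be the finite group defined like
$E_n$ with $\De$ in place of $\Ga$. It is an extension of $\De\times\{\pm1\}$ by
$N$. For a homomorphism $G\to\De\times\{\pm1\}$ let $E_G$ be the pull-back
extension of $G$ by $N$. When $G=\Ga$ maps to $\{\pm1\}$ by $\chi$, we write
$E_\chi$. This group is a quotient of $\pi_1(Y^\chi)$. A point
$y_v\in Y^\chi(k_v)$ gives a section $x_v$ of $E_\chi$ over $\Ga_v$, well defined
modulo $dN$, and $y_v$ lifts to $Y_a$ if and only if $a_v-x_v\in dN$.

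Suppose that $K(\chi)\neq K$. A class $\theta\in\H^2(E_\chi,\mu)$ is an extension
of $E_\chi$ by $\mu$. In it, the elements of order dividing $2n$ that lie over
$N$ form a central extension $\wt N$ of $N$ by $\mu_{2n}$. Let
$\phi_\theta:\wedge^2N\to\mu$ be its commutator pairing. The group $E_\chi$ acts
on $\wt N$. The kernel $\Ga_{K(\chi)}$ of $E_\chi\to E$ acts through a
homomorphism
$$\beta_\theta:\Ga_{K(\chi)}\to N^*.$$
We call $\theta$ {\em pure} if $\beta_\theta=0$.

\begin{prop}\label{fib}
Let $(P_v)\in\prod_vX_0(k_v)$ be orthogonal to $\Br_{(n)}(X)$, and let $S_0$ be a
finite set of places. There are a character $\chi$, a split place $w\notin S_0$
at which $\chi$ ramifies, and a point $(y_v)\in Y^\chi(\A_k)$ orthogonal to all
pure classes, such that $y_w=0$ and $y_v$ maps to $P_v$ for $v\in S_0$.
\end{prop}
{\em Proof.} Let $\Y=(Y\times\G_m)/\pm1$. If $s$ is the coordinate on $\G_m$, then
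$t=s^2$ is a smooth proper morphism $\Y\to\G_m$ whose fibres are the quadratic
twists of $Y$. Away from the image of the fixed points of $Y$, the variety $\Y$ is a
$\G_m$-torsor over $X_0$. In particular, it is birational to $X\times\G_m$. Put
$\Pi=\pi_1(\G_{m,k})$. Then $E_\Pi$ is a quotient of $\pi_1(\Y)$. We have
$\H^3(\Pi,\mu)=0$, since $\H^3(k,\mu)=0$ and $\H^2(k,\Q/\Z)=0$.

A pure class, for any $\chi$, gives a central extension $\wt N$ with an action of
$E$. This action induces the natural actions on $N$ and $\mu_{2n}$, and $N$ acts
by conjugation. Up to isomorphism there are finitely many such structures. By
the usual theory of group extensions, the obstruction to inducing one of them
from a class in $\H^2(E_G,\mu)$ lies in $\H^3(G,\mu)$. (Lift a factor set of
$E_G$ to $\wt N$; the failure of the cocycle identity is a 3-cocycle.) Two
classes inducing the same structure differ by an element of $\H^2(G,\mu)$. We
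can therefore choose finitely many classes $\theta_i\in\H^2(E_\Pi,\mu)$ such
that, on every fibre with $K(\chi)\neq K$, each pure class is the restriction of
some $\theta_i$ plus a constant.

The point $0\in Y(K)$ gives a section $\G_{m,K}\to\Y$. As
$\Br(\G_{m,\bar k})=0$, there is a finite Galois extension $L$ of $k$,
containing $K$, over which the $\theta_i$ vanish on this section. Let
$B\subset\Br(\Y)$ be the finite group generated by the $\theta_i$ and the cyclic
algebras $(\lambda,t)$, where $\lambda$ is a character of $\Gal(L/k)$. All its
elements come from $\H^2(E_\Pi,\mu)$.

The kernel of $E_\Pi\to E_n$ is the fundamental group $\widehat\Z(1)$ of a
geometric fibre of the $\G_m$-torsor over $X_0$. This gives an exact sequence
$$\H^2(E_n,\mu)\to\H^2(E_\Pi,\mu)\to\H^1(E_n,\Q/\Z).$$
The last group injects into $\H^1(k(X),\Q/\Z)$, and up to sign the resulting map
is the residue at 0 on the generic fibre $\G_{m,k(X)}$. Hence the unramified
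elements of $B$ come from $\Br_{(n)}(X)$.

Lift each $P_v$ to $\Y(k_v)$. The lifts are orthogonal to the unramified
elements of $B$. Harari's formal lemma (\cite{H}, \cite[Thm. 13.4.3]{CTS}) says
that such a family can be changed outside $S_0$ into an adelic point $(y'_v)$ of
$\Y$ orthogonal to all of $B$. The id\`ele $t_v=t(y'_v)$ then has trivial image in
$\Gal(L/k)^{\rm ab}$.

Choose $S'\supset S_0$ so large that, outside $S'$, the family $\Y\to\G_m$ has
good reduction, $y'_v$ is integral, and $B$ vanishes on integral points. Apply
Chebotarev's theorem to the compositum of $L$ and a ray class field. We find a
place $w\notin S'$ split in $L$ and an element $t\in k^*$ that is a uniformiser at
$w$ and a unit outside $S'\cup\{w\}$. Moreover, $t/t_v$ is as close to 1 as we
wish at the finite places of $S'$, and is positive at the real places. Let
$\chi$ be the character of $k(\sqrt t)$.

For $v\in S'$ use the action of $\G_m$ to move $y'_v$ to a point $y_v$ of the
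fibre $Y^\chi$. This changes neither the values of $B$ nor, for $v\in S_0$, the
image in $X$. Put $y_w=0$. At the other places $Y^\chi$ has a point $y_v$ by
Lang's theorem. The group $B$ vanishes at $y_v$ for all $v\notin S'$, so $(y_v)$
is orthogonal to $B$. $\Box$

\begin{lem}\label{theta}
Let $C$ be a finite $\Ga$-module. Every equivariant $\phi:\wedge^2C\to\mu$ is the
commutator pairing of a class in $\H^2(C\rtimes\Ga,\mu)$.
\end{lem}
{\em Proof.} Let $\wt C$ be the central extension of $C$ by $\mu$ with commutator
$\phi$; it is unique because $\mu$ is divisible. Lift the elements $g\in\Ga$
continuously to automorphisms $\tilde g$ of $\wt C$. The failure of the
$\tilde g$ to form an action is a 2-cocycle $z$ with values in $C^*$. We must
show that $z$ is a coboundary.

If $m\in C$ is fixed by $\Ga_v$ and $\tilde m$ is a lift, then $z_v\cup m$ is the
coboundary of $g\mapsto\tilde g(\tilde m)\tilde m^{-1}$. By local duality
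$z_v=de_v$ for some $e_v$, which we take unramified for almost all $v$. For a
cocycle $b$ with values in $C$ and a lift $\tilde b$, the cochain
$$\epsilon(g,h)=\tilde b(g)\,\tilde g(\tilde b(h))\,\tilde b(gh)^{-1}$$
satisfies $d\epsilon=z\cup b$. The cocycle $\epsilon_v-e_v\cup b_v$ is the same
expression formed with the action of $\Ga_v$ obtained by correcting $\tilde g$ by
$e_v$. So it represents the image of $b_v$ under a connecting map, and is trivial
when $b_v$ is. Now apply (PT1). $\Box$

\begin{prop}\label{first}
Let $\chi$, $w$, $(y_v)$ be as in Proposition \ref{fib}. There are a frame
$(K,\chi,S,w,\Si)$ and a normalised $a\in\ZZ_S(M,\chi)$ with $na=\alpha$ such
that:

{\rm (i)} $S\setminus\Si$ contains $S_0$ and the places of bad reduction of $A$,
and $y_v$ lifts to $Y_a$ for $v\in S\setminus\Si$;

{\rm (ii)} $a_\Si=(u_x,f_x)$ lies in $H_\Si\otimes N$, and the $f_x$ generate $N$
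as a group;

{\rm (iii)} $\phi(\omega(a_\Si))=0$ for every equivariant $\phi:\wedge^2N\to\mu$.
\end{prop}
{\em Proof.} In this proof $N$ carries the action twisted by $\chi$. Let $x_v$ be
the sections given by the $y_v$, with $x_w=0$. Put
$\la\theta\ra=\sum_v\inv_v(x_v^*\theta)$. This character of $\H^2(E_\chi,\mu)$
vanishes on pure classes. Let ${\bf m}:E_\chi\to M$ be the tautological cocycle.

Choose a cochain $b:\Ga\to M^\chi$ with $nb=\alpha$. For a cocycle $\beta$ with
values in $N^*$ write $db\cup\beta=d\epsilon$. Then
$\theta=(b-{\bf m})\cup\beta-\epsilon$ is a cocycle on $E_\chi$, with
$\la\theta\ra=[db,b-x](\beta)$ and $\beta_\theta=\pm\beta|_{\Ga_{K(\chi)}}$. If
$\beta$ is everywhere locally trivial, then $\theta$ is pure by Chebotarev's
theorem. So (PT1) shows that $E_\chi\to\Ga$ has a section $a_0$. By
Lemma \ref{theta} we can choose, for each $\phi$, a class $\theta_\phi$ with
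commutator $\phi$.

Choose $S$ containing $S_0$, $w$, the archimedean places and the places above 2,
outside which $A$ has good reduction and $K(\chi)$, $a_0$ and the $\theta_\phi$
are unramified. At a place split in $K(\chi)$ a local section is just a
homomorphism $(u,f)$ to $N$. A pure class takes the same value on all unramified
sections there. Add to $S$ a finite set $\Si_0$ of such places, and replace their
$x_v$ by sections $(0,f_v)$, where the $f_v$ generate $N$. The new character
$\la\cdot\ra$ still vanishes on pure classes.

Let $\Theta$ be the finite group generated by the $\theta_\phi$ and the classes
$({\bf m}-a_0)\cup\beta$, where $\beta\in\H^1(k,N^*)$ is unramified outside $S$.
At a place outside $S$ a class $\theta\in\Theta$ vanishes on unramified sections.
If this place $x$ is split in $K(\chi)$, the commutator calculation of
Lemma \ref{heis} shows that the invariant of $\theta$ on the section $(u,f)$ is
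\begin{equation}\label{loc}
\pm\beta_\theta(\Fr_x)(u)\pm\phi_\theta(u\wedge f),
\end{equation}
with signs that depend only on conventions.

The characters $\theta\mapsto\beta_\theta(g)(u)$ generate the group of characters
of $\Theta$ that vanish on pure classes. So by Chebotarev's theorem there are a
finite set $\Si_1$ of places outside $S$, split in $K(\chi)$, and elements
$u_x\in N$ with the following property. After the section at each $x\in\Si_1$ is
replaced by $(u_x,0)$, the character $\la\cdot\ra$ vanishes on all of $\Theta$.

We use this vanishing first for the classes $({\bf m}-a_0)\cup\beta$. By (PT2)
there is a global section $a$ such that $a_v-x_v$ lies in $dN$ for $v\in S$ and is
unramified for $v\notin S$. After adding an element of $dN$ we have $a_w=0$. Next
compare $\la\theta_\phi\ra=0$ with the reciprocity law for
$a^*\theta_\phi\in\Br(k)$. By (\ref{loc}) we get
$\sum_{x\in\Si_1}\phi(u_x\wedge a(\Fr_x))=0$. It remains to put
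$\Si=\Si_0\cup\Si_1$ and to add $\Si_1$ to $S$. $\Box$

\begin{theo}\label{main}
Let $X$ be the Kummer variety attached to a $2$-covering of an abelian variety
of dimension at least $2$ over a number field $k$.

{\rm (i)} For every $n\geq1$, condition $({\rm D}_n)$ holds if and only if
$X(\A_k)^{\Br_{(n)}(X)}\neq\emptyset$.

{\rm (ii)} If $n$ is a power of $2$, then $X(\A_k)^{(n)}=X(\A_k)^{\Br_{(n)}(X)}$.
\end{theo}
{\em Proof.} We start with (ii). One inclusion is in Lemma \ref{easy}. The set
$X(\A_k)^{\Br_{(n)}(X)}$ is open, so it is enough to approximate a point $(P_v)$
of this set with all $P_v\in X_0(k_v)$. Fix $S_0$ and apply Propositions
\ref{fib} and \ref{first}. We shall remove the ramification of $a$ at $\Si$ by
two applications of Theorem \ref{move}. By (\ref{real}), each of them preserves
the equation $na=\alpha$, the liftings of the $y_v$ for $v\in S\setminus\Si$, and
the goodness of $a$ outside $S$.

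By property (iii) and duality, we can write
$$\omega(a_\Si)=\sum_i(\kappa(\gamma_i)^{-1}\gamma_i-1)(m_i\wedge m'_i)
\quad\text{in }\wedge^2N,$$
with $\gamma_i\in\Ga$ and $m_i,m'_i\in N$. Property (ii) gives
$a(\Ga_{K(\chi)})=N$. So for each $i$ we can add to $\Si$ and to $S$ two new places
at which $a$ is $(0,m_i)$ and $(0,m'_i)$. A symplectic transformation changes
these components to $(m'_i,m_i)$ and $(m_i,m'_i)$ and fixes the others. Realise
it by Theorem \ref{move}. Then conjugate the decomposition group at the first
place of the $i$-th pair by $\gamma_i$. By (\ref{conj}), we now have
$\omega(a_\Si)=0$ in $\wedge^2N$.

The $f_x$ still generate the free $\Z/n$-module $N$. Number the places of $\Si$.
After a symplectic change of coordinates that preserves the unramified subspace,
$f_1,\ldots,f_d$ form a basis of $N$ and the other $f_i$ are zero. Write
$u_i=\sum_{l\leq d}B_{il}f_l$. The equation $\omega(a_\Si)=0$ says that
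$B_{il}=B_{li}$ for $i,l\leq d$. So $u=Bf$ for a symmetric integer matrix $B$.
Apply Theorem \ref{move} to the transformation $(u,f)\mapsto(u-Bf,f)$.

We obtain a character $\chi'$ and a cocycle $a'\in\ZZ_S(M,\chi')$ that is
unramified at $\Si$, with $na'=\alpha$. The covering $Y_{a'}\to Y^{\chi'}$ has a
point above $y_v$ for $v\in S\setminus\Si$. At a place outside $S$ where $\chi'$
ramifies, $a'$ factors through $\{\pm1\}$ and has values in $N=2M$. It is
therefore a coboundary, and $Y_{a'}$ has a local point. At all other places
$A^{\chi'}$ has good reduction and $a'$ is unramified, so $Y_{a'}$ has a local
point by Lang's theorem. Outside $S_0$ we can move these points so that they lie
over $X_0$. Thus $X(\A_k)^{(n)}$ contains a point with components $P_v$ at $S_0$.
This proves (ii).

In (i), one implication follows from Lemma \ref{easy}. For the other, write
$n=n_2n'$, where $n_2$ is a power of 2 and $n'$ is odd. Since
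$\Br_{(n_2)}(X)\subset\Br_{(n)}(X)$, part (ii) gives $\chi$ with
$[Y^\chi]\in n_2\Sha(A^\chi)$. As $2[Y^\chi]=0$, we have
$[Y^\chi]=n'[Y^\chi]\in n\,\Sha(A^\chi)$. $\Box$

\begin{cor}\label{cor}
The following are equivalent:

{\rm (a)} $X(\A_k)^{\Br}\neq\emptyset$;

{\rm (b)} $X(\A_k)^{\Br(X)\{2\}}\neq\emptyset$;

{\rm (c)} for every $n\geq1$ there is a quadratic character $\chi$ with
$[Y^\chi]\in n\,\Sha(A^\chi)$.

\noindent Moreover, $X(\A_k)^{(n)}=X(\A_k)^{\Br(X)\{2\}}$ for every sufficiently
large power $n$ of $2$.
\end{cor}
{\em Proof.} If $n$ is a power of 2, the kernel of $E_n\to\Ga$ is a 2-group. Hence
$\Br_{(n)}(X)\subset\Br(X)\{2\}+\Br_0(X)$. By Lemma \ref{easy} and the finiteness
of $\Br(X)/\Br_0(X)$, this is an equality for large $n$. Theorem \ref{main} now
gives the last assertion. It also shows that (b) implies $({\rm D}_n)$ for all
powers of 2, and hence for all $n$. Finally, $\Br_{(n)}(X)=\Br(X)$ when $n$ is
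sufficiently divisible, so (c) implies (a). $\Box$

\medskip

\noindent{\bf Example} Let $A$ be a product of Jacobians of curves $y^2=f_i(x)$ of
total genus at least 2. Suppose that the $f_i$ have odd degrees at least 3, full
symmetric Galois groups, and linearly disjoint splitting fields. By
\cite[Thm. 5.1]{SZ} we have $\Br(X)\{2\}\subset\Br_0(X)$ for every 2-covering of
$A$. Hence $X(\A_k)^{(n)}=X(\A_k)$ for every power $n$ of 2, and local
solubility of $X$ alone implies $({\rm D}_n)$ for all $n$. No condition on the
reduction of $A$ or on parity is needed.

\medskip

\noindent{\bf Remark} By Corollary \ref{cor}, the sets $X(\A_k)^{(2^r)}$ stop
decreasing after finitely many steps. A Kummer variety without rational points
but with a non-empty Brauer--Manin set would thus have to fail in the following
way: every $[Y^\chi]$ is non-zero, yet these classes are divisible by arbitrarily
high powers of 2 in the groups $\Sha(A^\chi)$ as $\chi$ varies. Our method does
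not decide whether this can happen. The related statement that rational points
are dense in the Brauer--Manin set, for the Kummer varieties of all powers of
$A$, would imply that the twists of $A$ have unbounded ranks \cite{HP}.

\end{document}
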